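\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand\fa{\mathfrak a}\newcommand\fb{\mathfrak b}\newcommand\ff{\mathfrak f}
\newcommand\fg{\mathfrak g}\newcommand\fh{\mathfrak h}\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}\newcommand\fm{\mathfrak m}\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}\newcommand\fq{\mathfrak q}\newcommand\fs{\mathfrak s}
\newcommand\fu{\mathfrak u}\newcommand\fS{\mathfrak S}\newcommand\fU{\mathfrak U}
\newcommand\fsl{\mathfrak{sl}}\newcommand\fso{\mathfrak{so}}
\newcommand\fsu{\mathfrak{su}}\newcommand\fsp{\mathfrak{sp}}
\newcommand\fann{\mathfrak{ann}}\newcommand\finf{\mathfrak{inf}}
\newcommand\R{\mathbb R}\newcommand\C{\mathbb C}\newcommand\HH{\mathbb H}
\newcommand\F{\mathbb F}\newcommand\V{\mathbb V}\newcommand\LL{\mathbb L}
\newcommand\Y{\mathbb Y}\newcommand\cG{\mathcal G}
\newcommand\ul{\underline}\newcommand\e{\epsilon}\newcommand\ve{\varepsilon}
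\newcommand\p{\partial}\newcommand\op{\oplus}\newcommand\ot{\otimes}
\DeclareMathOperator\im{im}\DeclareMathOperator\ad{ad}\DeclareMathOperator\diag{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{The gap phenomenon in real parabolic geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruglikov and The bounded the submaximal symmetry dimension $\fS$ of parabolic geometries of type $(G,P)$ by an algebraic quantity $\fU$, and showed that this bound is almost always attained when $G$ is complex or split-real. We determine $\fS$ for every real semisimple $G$ and every $P$. It is always $\fU$ or $\fU-1$, and we say exactly which. For simple $G$ the bound is attained except in the three known split cases of rank two. We compute $\fU$ from restricted roots and tabulate $\fS$ for the non-split real forms of all complex simple Lie algebras.
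\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The standard quaternionic contact structure on $S^{4n+3}$ has symmetry algebra $\fsp(1,n+1)$, of dimension $(n+2)(2n+5)$. We shall see that a quaternionic contact structure which is not locally equivalent to it has at most $2n^2+n+8$ symmetries, and that this number occurs. This is one instance of the \emph{symmetry gap problem}: given a semisimple Lie group $G$ and a parabolic subgroup $P$, find the largest dimension $\fS$ of the symmetry algebra $\finf(\cG,\omega)$ of a non-flat regular, normal geometry $(\cG\to M,\omega)$ of type $(G,P)$.

Kruglikov and The \cite{KT} attached a graded subalgebra $\fa^\phi\subset\fg$ to each element $\phi$ of the harmonic curvature module $H^2_+(\fg_-,\fg)$, and proved that
\[
\fS\le\fU:=\max\{\dim\fa^\phi\mid 0\ne\phi\in H^2_+(\fg_-,\fg)\}.
\]
For complex or split-real $G$ they computed $\fU$, and proved $\fS=\fU$ provided $G/P$ has no factor $A_1/P_1$, $A_2/P_1$, $A_2/P_{1,2}$ or $B_2/P_1$. Both steps use an extremal weight vector, which a general real form need not contain.

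Other real forms have since been treated one family at a time (Table~\ref{T:known}). In \cite{The}, the determination of $\fU$ and the sharpness of the bound for general real forms are described as largely open. Erickson \cite{Er} extended the models of \cite{KT} to suitable real harmonic cochains, in order to construct essential automorphisms in higher rank.

\begin{table}[h]\small
\begin{tabular}{|l|c|c|}\hline
Geometry & $\fS$ & Reference\\\hline
Riemannian conformal, $n\ge5$, $n\neq6$ & $\binom{n-1}2+3$ & \cite{DT}\\
Lorentzian conformal, $n\ge4$ & $\binom{n-1}2+4$ & \cite{DT}\\
Integrable CR, definite / indefinite, $n\ge2$ & $n^2+3$ / $n^2+4$ & \cite{Kru}\\
C-projective, $n\ge4$ & $2n^2-2n+4$ & \cite{KMT}\\
Almost quaternionic, $n\ge2$ & $4n^2-4n+9$ & \cite{KWZ}\\\hline
\end{tabular}
\caption{Some earlier results for non-split real forms}\label{T:known}
\end{table}

We solve the problem for all real $(G,P)$. A \emph{component} is an irreducible real $\fg_0$-submodule $\V\subset H^2_+(\fg_-,\fg)$. Put $\fU_\V=\max\{\dim\fa^\phi\mid0\ne\phi\in\V\}$. Call $\V$ \emph{exceptional} if it is one of the following:
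\begin{enumerate}
\item[(E1)] a harmonic curvature component of an ideal $\fsl(3,\R)$ of $\fg$;
\item[(E2)] the Cotton component ($w=(12)$, see \S\ref{S:roots}) of an ideal $\fso(2,3)$ of $\fg$;
\item[(E3)] a component $\fg_1'\wedge U\ot\fg_1'$, where $\fg'\cong\fsl(2,\R)$ is an ideal of $\fg$ and $U\subset\fg_1$ lies in another ideal.
\end{enumerate}
Put $\chi_\V=1$ if $\V$ is exceptional and $\chi_\V=0$ otherwise.

\begin{thm}\label{T:main}
Let $G$ be a real semisimple Lie group and $P$ a parabolic subgroup with $H^2_+(\fg_-,\fg)\ne0$. Then
\[
\fS=\max_\V\,(\fU_\V-\chi_\V),\qquad \fU_\V=\dim\fg-\dim\fn_J-1-c_\V .
\]
Here $\fn_J$ is the nilradical of the parabolic subalgebra given by the set $J$ in \eqref{E:J}, and $c_\V$ is the least dimension of a nonzero orbit of the compact centralizer of a maximal split torus in the lowest restricted weight space of $\V$. Every submaximally symmetric geometry is locally homogeneous near each non-flat regular point.
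\end{thm}

\begin{cor}\label{C:main}
We always have $\fU-1\le\fS\le\fU$. Moreover $\fS=\fU$ whenever $(\fg,\fp)$ has no factor $\fsl(2,\R)$, $\fsl(3,\R)$ or $(\fso(2,3),\fp_1)$. For simple $G$, the only cases with $\fS\ne\fU$ are two-dimensional projective structures, scalar second order ODE, and three-dimensional Lorentzian conformal structures.
\end{cor}

So the main theorem of \cite{KT} holds for all real forms with no new exceptions. We also settle the case (E3), for which \cite[Prop.~4.3.2]{KT} left two possible values. Some new values of $\fS$ are in Table~\ref{T:sample}. Proposition~\ref{P:rank1} and Appendix~\ref{A:table} contain the full list for non-split real forms of complex simple Lie algebras.

\begin{table}[h]\small
\begin{tabular}{|l|c|c|}\hline
Geometry & $\fg$ & $\fS$\\\hline
Quaternionic contact, definite & $\fsp(1,n+1)$ & $2n^2+n+8$\\
Quaternionic contact, indefinite & $\fsp(p,q)$, $p,q\ge2$, $p+q=n+2$ & $2n^2+n+9$\\
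Lie contact, definite & $\fso(2,q)$, $q\ge5$ & $\binom{q-1}2+4$\\
Free CR distributions & $\fsu(r,r+1)$, $r\ge2$ & $3r^2-2r+4$\\
Modelled on $\mathbb{OP}^2$ & $E_{6(-26)}$ & $40$\\
Modelled on $\mathbb{RP}^1\times\mathbb{RP}^n$, $n\ge4$ & $\fsl(2,\R)\op\fsl(n+1,\R)$ & $n^2+1$\\\hline
\end{tabular}
\caption{Some new submaximal symmetry dimensions}\label{T:sample}
\end{table}

In \S\ref{S:bound} we recall the upper bound and set up homogeneous models. In \S\ref{S:prolong} we show that $\dim\fa^\phi$ is maximized on the lowest restricted weight space, and compute it there. In \S\ref{S:submax} we realize the bound. The deformation used in \cite{KT} turns out to work whenever the relevant simple ideal has real rank at least three. In ranks one and two it can fail, and we construct different models for $\fsp(1,n+1)$, $\fso(2,q)$ and $\fsu(2,q)$.

One can also confine the harmonic curvature to a single component $\V$, which defines a number $\fS_\V$. We obtain $\fS_\V=\fU_\V-\chi_\V$ for the tame components of \S\ref{S:tame} and for the exceptional ones. We make no claim about $\fS_\V$ for the remaining low rank components, and Theorem~\ref{T:main} does not need it.

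\textbf{Conventions.} Manifolds are smooth and connected, and no simple ideal of $\fg$ lies in $\fp$. A complex $\fg$ is regarded as a real Lie algebra. Simple roots are numbered as in Bourbaki. For parabolic geometries and Satake diagrams see \cite{CS}.

\section{The upper bound and homogeneous models}\label{S:bound}

\subsection{Background}

Let $\fg=\bigoplus\fg_i$ be the grading defined by $\fp$, with grading element $Z$. Via the Killing form $B$, we view cochains in $\bigwedge^k\fp_+\ot\fg$ as alternating maps on $\fg$ which vanish when an argument lies in $\fp$. \emph{Homogeneity} means $Z$-eigenvalue. Fix a Cartan involution $\theta$ with $\theta Z=-Z$. For the inner product $-B(\cdot,\theta\,\cdot)$, the cochains decompose orthogonally as $\im\p^*\op\ker\Box\op\im\p$, and the Kostant Laplacian $\Box$ is self-adjoint \cite[\S3.3.1]{CS}. We identify $H^2(\fg_-,\fg)$ with $\ker\Box$, and $H^2_+(\fg_-,\fg)$ is its part of positive homogeneity.

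The algebra $\fa^\phi$ is defined by
\[
\fa^\phi_-=\fg_-,\qquad \fa^\phi_0=\fann_{\fg_0}(\phi),\qquad
\fa^\phi_k=\{X\in\fg_k\mid[X,\fg_{-1}]\subset\fa^\phi_{k-1}\}\quad(k>0).
\]
It is contained in $\fa^\psi$ for each summand $\psi$ of $\phi$ in the decomposition into components. Hence $\fU=\max_\V\fU_\V$.

\begin{thm}[{\cite[\S\S2.3--2.4]{KT}}]\label{T:KT}
Let $(\cG\to M,\omega)$ be regular and normal, with curvature $\kappa$ and harmonic curvature $\kappa_H$. For $u\in\cG$, the map $\omega_u$ identifies $\finf(\cG,\omega)$ with a subspace $\ff(u)\subset\fg$, carrying the bracket $[x,y]-\kappa_u(x,y)$. The associated graded $\fs(u)$ of $\ff(u)$ is a graded subalgebra of $\fg$. There is an open dense set of \emph{regular points} of $M$ over which
\[
\fs(u)\subset\fa^{\kappa_H(u)},\qquad[\fs_0(u),\fg_{-1}]\subset\fs_{-1}(u).
\]
\end{thm}

\subsection{Models}

\begin{defn}
A \emph{model} is a Lie algebra $\ff$ with a linear injection $\vartheta:\ff\to\fg$ such that $\vartheta(\ff)+\fp=\fg$ and
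\[
[\vartheta x,\vartheta y]-\vartheta[x,y]=\kappa(\vartheta x,\vartheta y)\qquad(x,y\in\ff)
\]
for some $\kappa\in\bigwedge^2\fp_+\ot\fg$ of positive homogeneity. It is \emph{normal} if $\p^*\kappa=0$. An integer $d$ is \emph{realized} if there is a normal model with $\kappa\ne0$ and $\dim\ff=d$.
\end{defn}

Normal models are the algebraic models of \cite{The}. By \cite[Lemma 4.1.4]{KT}, a model gives a geometry of type $(G,P)$ with $\ff\subset\finf(\cG,\omega)$, whose curvature takes values in the $P$-orbit of $\kappa$. Thus $\fS\ge d$ if $d$ is realized. Conversely, a locally homogeneous regular, normal geometry gives a normal model by Theorem~\ref{T:KT}. If $\fg=\fg'\op\fg''$ and $d$ is realized for $\fg'$, then $d+\dim\fg''$ is realized for $\fg$: add $\fg''$ as a direct summand.

The next lemma spares us from checking normality. Its proof inverts $\Box$ one eigenvalue at a time, a familiar device in BGG theory; compare \cite{HSSS}.

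\begin{lemma}\label{L:normal}
Let $(\ff,\vartheta)$ be a model. Suppose that the lowest homogeneous part of $\kappa$ is not orthogonal to $\ker\Box$, or that $\ff$ is not isomorphic to a subalgebra of $\fg$. Then $\dim\ff$ is realized.
\end{lemma}

\begin{proof}
The Jacobi identity in $\ff$ shows that $\vartheta(\ff)\cap\fp$ annihilates $\kappa$, and hence $\p^*\kappa$. Suppose $\p^*\kappa\neq0$, with lowest homogeneity $r\ge1$. Put $\Phi=-t\,\p^*\kappa$ for some $t\in\R$, and $\vartheta'=(1+\Phi)\vartheta$. The map $1+\Phi$ is unipotent and is the identity on $\fp$. For $x,y\in\vartheta(\ff)$, the curvature of $\vartheta'$ is given by
\begin{multline*}
\kappa'(x+\Phi x,y+\Phi y)=\kappa(x,y)+[x,\Phi y]-[y,\Phi x]-\Phi[x,y]\\
+[\Phi x,\Phi y]+\Phi\kappa(x,y).
\end{multline*}
This vanishes for $x\in\fp$, by invariance of $\Phi$. So $\vartheta'$ is a model, and $\kappa'\equiv\kappa+\p\Phi_r$ modulo homogeneity greater than $r$. Hence $(\p^*\kappa')_r=(1-t\Box)(\p^*\kappa)_r$.

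Let $1/t$ run through the eigenvalues of $\Box$ on $\im\p^*$, all of which are nonzero. This removes $(\p^*\kappa)_r$, and induction on $r$ gives a normal model on $\ff$. In the lowest homogeneity of the original $\kappa$ we have added only $\p$-exact terms. If the final curvature is zero, then $\ff$ embeds in $\fg$. So either hypothesis makes the final curvature nonzero.
\end{proof}

\section{Prolongation analysis over the reals}\label{S:prolong}

\subsection{Restricted roots and Kostant's theorem}\label{S:roots}

Let $\fh_s\ni Z$ be a maximal abelian subspace of the $(-1)$-eigenspace of $\theta$. Write $\fg[\delta]$ for its weight spaces, so that $\fg[0]=\fm\op\fh_s$ with $\fm$ compact. Let $\Sigma$ be the restricted root system, $\Sigma^0$ a base compatible with $\fp$, and $I\subset\Sigma^0$ the set of roots of degree one (the crossed roots). Let $\fn_-$ be the sum of the negative restricted root spaces. For $J\subset\Sigma^0$, let $\fn_J$ be the sum of the $\fg[\delta]$ over the positive $\delta$ that involve an element of $J$.

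Extend $\fh_s$ to a Cartan subalgebra and choose compatible simple roots $\alpha_i$ of $\fg^\C$. Restriction to $\fh_s$ is denoted $\alpha\mapsto\ul\alpha$, and $\tau$ is the conjugation of $\fg^\C$. Each $\ul\alpha_i$ is zero or lies in $\Sigma^0$. The node $i$ is crossed exactly when $\ul\alpha_i\in I$.

By Kostant's theorem \cite{Kos}, in the form of \cite[App.~B]{KT}, $H^2(\fg_-,\fg)^\C$ is a multiplicity-free sum of irreducible modules $\V_\mu$ indexed by pairs $(\lambda,w)$. Here $\lambda$ is the highest root of a simple ideal of $\fg^\C$, and $w=(jk):=\sigma_j\sigma_k$ is a product of two distinct simple reflections, with $j$ crossed and $k$ crossed or adjacent to $j$. The lowest weight vector of $\V_\mu$ is
\begin{equation}\label{E:phi0}
\phi_0=e_{\alpha_j}\wedge e_{\sigma_j\alpha_k}\ot e_{-w\lambda},\qquad\text{of weight }\mu=\rho-w(\lambda+\rho).
\end{equation}
If $j,k$ are not adjacent, then with $r_i=\langle\lambda,\alpha_i^\vee\rangle$ we have
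\begin{equation}\label{E:reg}
Z(\mu)=2+r_j+r_k-Z(\lambda).
\end{equation}

Fix a component $\V$. Its complexification is $\V_\mu$ or $\V_\mu\op\tau\V_\mu$ for some $\mu$ with $Z(\mu)>0$. Distinct components are non-isomorphic, hence orthogonal. Let $\fg'$ be the simple ideal of $\fg$ to which $\lambda$ belongs. Call $\V$ \emph{pure} if $\alpha_j$ and $\alpha_k$ also belong to $\fg'$. The pure components are those of the simple ideals of $\fg$.

The lowest restricted weight of $\V$ is $\ul\mu\neq0$. Let $\LL\subset\V$ be its weight space. Since $\LL^\C$ is generated by $\phi_0$ and $\tau\phi_0$ under $\fm$,
\begin{equation}\label{E:L}
\LL\subset\fg[\beta]\wedge\fg[\gamma]\ot\fg[\zeta],\qquad
\beta=\ul\alpha_j,\quad\gamma=\ul{\sigma_j\alpha_k},\quad\zeta=-\ul{w\lambda}.
\end{equation}
Put $K=\{\ul\alpha_j\}$ if $j,k$ are adjacent, and $K=\{\ul\alpha_j,\ul\alpha_k\}$ otherwise. Define
\begin{equation}\label{E:J}
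J=K\cup\{\delta\in\Sigma^0\mid\langle\ul\mu,\delta\rangle\ne0\},\qquad
c_\V=\min_{0\ne\phi\in\LL}\dim(\fm\cdot\phi).
\end{equation}
Let $\fq\supset\fp$ be the parabolic subalgebra with crossed set $K$, and write $\fg=\fq_-\op\fq_0\op\fq_+$. Then $\phi_0$ is also a Kostant vector for $\fq$, and $\fm\subset\fq_0$. Hence the elements of $\LL$ are harmonic cochains for $\fq$, and are annihilated by $\fn_-\cap\fq_0$.

\subsection{Maximizing the Tanaka prolongation}

\begin{prop}\label{P:U}
\begin{enumerate}
\item[(a)] Let $0\ne\phi\in\LL$, with annihilator $\fm_\phi$ in $\fm$. Then
\begin{equation}\label{E:a}
\fa^\phi=\fq_-\op\fann_{\fq_0}(\phi)=\fn_-\op\fm_\phi\op\ker\ul\mu\op\bigoplus_\delta\fg[\delta],
\end{equation}
where $\delta$ runs over the positive restricted roots that involve no element of $J$.
\item[(b)] We have $\fU_\V=\dim\fg-\dim\fn_J-1-c_\V$. Every $0\neq\phi\in\V$ with $\dim\fa^\phi=\fU_\V$ is conjugate to an element of $\LL$ under the identity component $G_0^\circ$.
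\end{enumerate}
\end{prop}

\begin{proof}
(a) The annihilator of $\phi$ in $\fq_0$ is $\fh_s$-stable. It meets $\fg[0]$ in $\fm_\phi\op\ker\ul\mu$, because $\fm\cdot\phi\perp\phi$. Let $\delta$ be a positive root of $\fq_0$ and $0\ne X\in\fg[\delta]$. Then $X$ and $\theta X$ generate a copy of $\fsl(2,\R)$, for which $\phi$ is a lowest weight vector. So $\langle\ul\mu,\delta\rangle\le0$, with equality exactly when $X\cdot\phi=0$. This proves the second equality in \eqref{E:a}.

The resulting space is a $Z$-graded subalgebra which contains $\fg_-$ and has degree zero part $\fann_{\fg_0}(\phi)$. It is therefore contained in $\fa^\phi$, with equality in degrees $\le0$. As $\fa^\phi$ is $\fh_s$-stable, it remains to show that $\fa^\phi\cap\fn_J=0$.

Suppose not. Choose $\eta\in J$ and $0\ne X\in\fa^\phi\cap\fg[\delta]$, where $\delta>0$ involves $\eta$ and has minimal height. The positive root spaces involving $\eta$ are generated from $\fg[\eta]$ by brackets with simple root spaces. So if $\delta\ne\eta$, taking adjoints gives $\eta'\in\Sigma^0$ such that $[\fg[-\eta'],X]\ne0$ and $\delta-\eta'$ still involves $\eta$. This contradicts minimality, since $\fn_-\subset\fa^\phi$. Hence $\delta=\eta$. Now $[X,\theta X]$ is a nonzero multiple of the coroot of $\eta$, and it annihilates $\phi$. So $\langle\ul\mu,\eta\rangle=0$, and $\eta\in K$.

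Thus $\eta=\ul\alpha_i$ for some $i\in\{j,k\}$ with $w^{-1}\alpha_i<0$. By \eqref{E:phi0}, $\langle\mu,\alpha_i^\vee\rangle>0$. Let $U^\pm\subset\fg^\C_{\pm1}$ be the irreducible $\fg_0^\C$-modules containing $e_{\pm\alpha_i}$. Then $\fg[\eta]\subset U^++\tau U^+$, and $U^-$ commutes with all irreducible summands of $\fg_1^\C$ other than $U^+$. Since $X$ and $\phi$ are real, their projections $X'\in U^+$ and $\phi'\in\V_\mu$ are nonzero. From $[X,\fg_{-1}]\cdot\phi=0$ we get
\[
[X',U^-]\cdot\phi'=0 .
\]
This condition defines a nonempty closed subvariety of $\mathbb P(U^+)\times\mathbb P(\V_\mu)$, invariant under the connected group with Lie algebra $\fg_0^\C$. By the Borel fixed point theorem it contains $([e_{\alpha_i}],[\phi_0])$. Then $[e_{\alpha_i},e_{-\alpha_i}]\cdot\phi_0=0$, contradicting $\langle\mu,\alpha_i^\vee\rangle>0$.

(b) As in \cite[Prop.~3.1.1]{KT}, each $\fa_k^\phi$ with $k\ge0$ is the kernel of a linear map depending linearly on $\phi$. So its dimension is upper semicontinuous in $\phi$, and is constant on $G_0^\circ$-orbits.

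Let $0\ne\phi\in\V$. By irreducibility, some $g\phi$ with $g\in G_0^\circ$ has a nonzero projection $\psi$ to $\LL$. For strictly dominant $H\in\fh_s$,
\[
e^{t\ul\mu(H)}\exp(-tH)\,g\phi\to\psi\qquad(t\to\infty).
\]
The flow of $Z$ produces all positive scalars, so $\psi$ lies in the closure of $G_0^\circ\phi$. Hence $\dim\fa^\phi_k\le\dim\fa^\psi_k$ for all $k$, and (a) gives the formula. If $\dim\fa^\phi=\fU_\V$, then equality holds for $k=0$, so the orbits of $\phi$ and $\psi$ have the same dimension. Orbits are semialgebraic, so their boundaries have smaller dimension. Therefore $\psi\in G_0^\circ\phi$.
\end{proof}

In particular, for pure $\V$ the codimension $\dim\fg-\fU_\V$ can be computed inside $\fg'$.

\subsection{Small orbits of compact groups}

Write $S^k_0\R^m$ for the trace-free symmetric tensors.

\begin{lemma}\label{L:orbits}
\begin{enumerate}
\item[(a)] Let $\fso(m)$, $m\ge2$, act orthogonally on a space in which no nonzero vector is annihilated by a nonzero ideal. Then nonzero orbits have dimension at least $m-1$. This value occurs in $S^k_0\R^m$ for $k\ge1$.
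\item[(b)] Let $q\neq0$ be a homogeneous complex polynomial of positive degree. If $q$ is defined on $\C^m$, its annihilator in $\fu(m)$ has dimension at most $(m-1)^2$. If $q$ is defined on $\C^{2n}$, its annihilator in $\fsp(n)$ has dimension at most $\dim\fsp(n-1)+1$.
\item[(c)] If $\fg'$ is complex and $\V$ is pure, then $c_\V=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The algebra acts effectively by Killing fields on an orbit of dimension $c$, so $\binom m2\le\binom{c+1}2$. Zonal harmonics give equality.

(b) Let $\fk\subset\fu(N)$ be the annihilator, with $N=m$ or $2n$. Let $v$ maximize $|q|$ on the unit sphere. Then $dq_v$ is a nonzero multiple of $\langle\cdot,v\rangle$, so $\langle Xv,v\rangle=0$ for $X\in\fk$. Applying this to $[X,Y]$ gives $\operatorname{Im}\langle Xv,Yv\rangle=0$. So $\fk v$ is an isotropic subspace of $v^\perp$, and $\dim\fk v\le N-1$. (This is the standard property of minimal vectors \cite{KN}.)

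We use induction, the cases $m=1$ and $n=1$ being clear. Let $L$ be the complex, respectively quaternionic, line through $v$. Suppose $q$ factors through the projection to $L$. Then $L$ is the line spanned by $\{y\mid\p_yq=0\}^\perp$, so $\fk$ preserves $L$, and the bound follows from the base case. Otherwise, expanding $q$ in the coordinates on $L$ shows that the annihilator of $v$ in $\fk$ kills a nonzero homogeneous polynomial of positive degree on $L^\perp$. By induction, $\dim\fk$ is at most
\[
(m-1)+(m-2)^2,\qquad\text{respectively}\qquad(2n-1)+\dim\fsp(n-2)+1 .
\]
For $m,n\ge2$ these do not exceed the stated bounds.

(c) The complexification of $\fg'$ is a sum of two copies of $\fg'$, with $\lambda$ in the first, say. Write $\mu=(\mu',\mu'')$ accordingly. The torus $\fm\cap\fg'$ acts on $\phi_0$ through $\mu'-\mu''$, and $\dim\LL\le2$. So we must exclude $\mu'=\mu''$. According as two, one or none of $j,k$ lie in the first copy, this equation reads $\mu=0$, or $\sigma_j\lambda=\alpha_j-\alpha_k$, or $-\lambda=\alpha_j+\sigma_j\alpha_k$. All three are impossible.
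\end{proof}

\section{Submaximal symmetry dimensions}\label{S:submax}

\subsection{Tame components}\label{S:tame}

The following construction is that of \cite[Lemma 4.1.1]{KT}; see \cite[\S3]{Er} for its real form.

\begin{lemma}\label{L:deform}
Suppose that $0\ne\phi\in\LL$ takes values in $\fn_-$, and that the cyclic sum of $\phi(\phi(x,y),z)$ vanishes identically. Then $\dim\fa^\phi$ is realized by a model with $\kappa=\phi$.
\end{lemma}

\begin{proof}
Give $\ff=\fa^\phi$ the bracket $[x,y]-\phi(x,y)$, and let $\vartheta$ be the inclusion. Only the Jacobi identity needs checking. The terms quadratic in $\phi$ vanish by hypothesis. The linear terms form the differential of $\phi$ as a cochain on $\fq_-\op\fann_{\fq_0}(\phi)$. This vanishes on $\bigwedge^3\fq_-$, because $\phi$ is harmonic for $\fq$. If one argument $z$ lies in $\fann_{\fq_0}(\phi)$, it equals $\pm(z\cdot\phi)(x,y)=0$.
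\end{proof}

Call $\V$ \emph{tame} if, in \eqref{E:L}, $\zeta$ is a negative root different from $-\beta$ and $-\gamma$.

\begin{prop}\label{P:tame}
If $\V$ is tame, then $\fU_\V$ is realized, and $\fS_\V=\fU_\V$. If $\fg'$ has a simple restricted root other than $\ul\alpha_j$ and $\ul\alpha_k$, then $\V$ is tame. In particular this holds if $\fg'$ has real rank at least three.
\end{prop}

\begin{proof}
For tame $\V$ and $\phi\in\LL$ we have $\phi(\phi(x,y),z)=0$. Apply Lemma~\ref{L:deform} to a maximizing $\phi$, which exists by Proposition~\ref{P:U}. For the second claim, $\ul\lambda$ involves every simple restricted root of $\fg'$. A root other than $\ul\alpha_j,\ul\alpha_k$ therefore has negative coefficient in $\zeta$, while its coefficient in $\beta$ and $\gamma$ is zero.
\end{proof}

So if $\V$ is not tame, then either $\fg'$ has real rank one and at least one of $\alpha_j,\alpha_k$ belongs to it, or $\fg'$ has real rank two and its simple restricted roots are $\ul\alpha_j,\ul\alpha_k$.

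\subsection{Real rank one}

The algebras $\fsl(2,\R)$ and $F_{4(-20)}$ have $H^2_+(\fg_-,\fg)=0$; for the latter see \cite[App.~A]{KT}. The other simple algebras of real rank one appear in the next statement.

\begin{prop}\label{P:rank1}
For the following $\fg$ the number $\fU$ is realized. Its value and that of $c=\min_\V c_\V$ are:
\[
\begin{array}{l|l|c|c}
\fg&\text{range}&\fU&c\\\hline
\fso(1,3)&&2&1\\
\fso(1,n+1)&n\ge3,\ n\ne4,6&\binom{n-1}2+3&2n-4\\
\fso(1,5),\ \fso(1,7)&&8,\ 15&2,\ 6\\
\fsu(1,2)&&3&1\\
\fsu(1,n+1)&n\ge2&n^2+3&2n-2\\
\fsp(1,n+1)&n\ge1&2n^2+n+8&4n-2
\end{array}
\]
\end{prop}

\begin{proof}
Here $\LL=\V$ and $\fa^\phi=\fg_-\op\fm_\phi$, so $\fU$ and $c$ determine each other. A non-flat geometry with $\fU$ symmetries is transitive near a non-flat regular point by Theorem~\ref{T:KT}, so it realizes $\fU$. The equalities $\fS=\fU$, with the stated values, are proved in \cite[\S4.3.1]{KT} for $\fso(1,4)$ and $\fsu(1,2)$, and in \cite[Thm.~1.1]{DT} for $\fso(1,n+1)$ with $n\ge4$. Three cases remain.

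\emph{The case $\fso(1,3)=\fsl(2,\C)$.} Lemma~\ref{L:orbits}(c) gives $\fU=2$. Let $H,X,Y$ be the standard basis. Take $\ff=\langle a,b\rangle$ with $[a,b]=b$, and set $\vartheta a=i(X+Y)-\frac12H$ and $\vartheta b=X+Y$. Then $\kappa(\vartheta a,\vartheta b)=-2X$. So $\kappa\in\bigwedge^2\fg_1\ot\fg_1$ is nonzero and normal.

\emph{The case $\fsu(1,n+1)$, $n\ge2$.} Non-flat CR structures of definite signature with $n^2+3$ symmetries are given in \cite{Kru}. We check that this is $\fU$, torsion components included. Let $\phi'\in\V_\mu$ be the projection of $0\ne\phi\in\V$. By \cite[Prop.~3.1.1 and App.~C]{KT}, $\dim\fann(\phi')\le(n-1)^2+2$. Equality holds only on the orbit of $\phi_0$, where the annihilator is not reductive. Since $\fm_\phi^\C\subset\fann(\phi')$ is reductive, $\dim\fm_\phi\le(n-1)^2+1$. Thus $\fU\le n^2+3$.

\emph{The case $\fsp(1,n+1)$.} Here $\fm=\fsp(1)\op\fsp(n)$ and $\dim\fg_-=4n+3$. The component $w=(21)$ has $\mu=\e_1+\e_2-4\e_3$. It consists of quartics on $\C^{2n}$, with $\fsp(1)$ acting trivially. Lemma~\ref{L:orbits}(b) gives $\dim\fm_\phi\le\dim\fsp(n-1)+4$. A second component exists only for $n=1$. It is a nontrivial module of $\fm\cong\fso(4)$, whose proper subalgebras have dimension at most $4$. Hence $\fU\le2n^2+n+8$.

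We realize this number by
\[
\ff=\fsu(3)\op\fsp(1,n-1),\qquad\dim\ff=8+n(2n+1).
\]
Split the standard module of $\fg$ orthogonally into a positive definite plane $\HH^2$, with orthonormal basis $v_1,v_2$, and a complement containing a vector $v_0$ of square $-1$. This gives $\fsp(2)\op\fsp(1,n-1)\subset\fg$. Let $\fp$ be the stabilizer of the line through $v_+=v_0+v_2$, and let $Z$ be the boost in the plane of $v_0,v_2$. Consider the symmetric decompositions
\[
\fsp(2)=\big(\fsp(1)_1\op\fsp(1)_2\big)\op\HH,\qquad\fsu(3)=\big(\fu(1)\op\fsu(2)\big)\op\C^2,
\]
where $\fsp(1)_i$ acts on the line through $v_i$. Map $\fu(1)$ into $\fsp(1)_1$, map $\fsu(2)$ onto $\fsp(1)_2$, and identify $\C^2$ with $\HH$ equivariantly.

In each of the two compact algebras, the $\fsp(1)_2$-part of the bracket on $\HH$ is determined by $([x,y],A)=(y,[A,x])$ for an invariant inner product. The two parts are therefore positive multiples of each other. We rescale $\C^2\to\HH$ to make them equal. Extending by the identity of $\fsp(1,n-1)$ defines $\vartheta:\ff\to\fg$.

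The space $\vartheta(\ff)v_+$ contains $v_1\HH$, $v_0\operatorname{Im}\HH$, $v_2\operatorname{Im}\HH$ and $\{v_0,v_1,v_2\}^\perp$. So $\vartheta(\ff)+\fp=\fg$. The expression $[\vartheta x,\vartheta y]-\vartheta[x,y]$ takes values in $\fsp(1)_1\subset\fg_0$, and depends only on the $\HH$-parts of $\vartheta x$ and $\vartheta y$. The $\HH$-part is given by the linear form $x\mapsto\langle xv_+,v_1\rangle$ on $\fg$, which vanishes on $\fg_i$ for $i\ne-1$. Hence $\vartheta$ is a model with $\kappa\in\bigwedge^2\fg_1\ot\fg_0$.

Finally, a nontrivial self-dual module of $\fsl(3,\C)$ has dimension at least $6$. So a faithful self-dual module of $\fsl(3,\C)\op\fsp(2n,\C)$ has dimension at least $2n+6$, and $\ff$ does not embed in $\fg\subset\fsp(2n+4,\C)$. Lemma~\ref{L:normal} completes the proof.
\end{proof}

\begin{prop}\label{P:mixed}
Suppose that $\fg'$ has real rank one and $\V$ is not exceptional. Then some integer $\ge\fU_\V$ is realized.
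\end{prop}

\begin{proof}
By Propositions~\ref{P:tame} and \ref{P:rank1}, we may assume that $\alpha_j$ belongs to $\fg'$ and $\alpha_k$ to another ideal. Then $\fg'\not\cong\fsl(2,\R)$, as $\V$ is not of type (E3). For $\fsp(1,n+1)$ with $n\geq1$ and for $F_{4(-20)}$, formula \eqref{E:reg} gives $Z(\mu)=0$. So $\fg'$ is $\fso(1,n+1)$ with $n\ge2$, or $\fsu(1,n+1)$ with $n\ge1$.

Let $c$ be the number in Proposition~\ref{P:rank1} for $\fg'$. Then $\dim\fg-\dim\fg'_--1-c$ is realized. Choose $\phi\in\LL$ with $\dim\fa^\phi=\fU_\V$, and put $\fm'=\fm\cap\fg'$. Since $\dim\fn_J\ge\dim\fg'_-+1$, we are done if
\begin{equation}\label{E:enough}
\dim(\fm'\cdot\phi)\ge c-1 .
\end{equation}
This is automatic for $\fso(1,3)$ and $\fsu(1,2)$.

For $\fsu(1,n+1)$, formula \eqref{E:phi0} shows that $\LL$, as a module over $\fm'=\fu(n)$, is a sum of copies of the space of quadratic forms on $\C^n$. Lemma~\ref{L:orbits}(b) gives $\dim(\fm'\cdot\phi)\ge2n-1$, so \eqref{E:enough} holds.

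For $\fso(1,n+1)$ with $n\ge3$ we have $c\le2n-4$. Here $\phi$ is a linear map from $\fg[-\gamma]$ to $S^2_0\R^n\subset\operatorname{End}(\fg'_{-1})$. A symmetric matrix with eigenvalue multiplicities $n_i$ has an orbit of dimension $\sum_{i<l}n_in_l$. This is at least $2n-4$ if all $n_i\le n-2$. So \eqref{E:enough} holds unless every nonzero matrix in the image of $\phi$ is $\pm(vv^T-\frac1n|v|^2)$ for some $v$.

In that remaining case the image is a line, since $vv^T-v'v'^T$ has three distinct eigenvalues for independent $v,v'$. Thus $\phi(x,y)=\xi(x)Ay-\xi(y)Ax$, where $A\in\operatorname{End}(\fg'_{-1})$ and $\xi\in\fg[\gamma]$ vanishes on $\fg'$. The cyclic sum in Lemma~\ref{L:deform} is a multiple of $\xi\wedge\xi\wedge A^2=0$. Hence $\fU_\V$ is realized.
\end{proof}

\subsection{Real rank two}

We first construct the remaining new models.

\begin{prop}\label{P:cubic}
Let $\fg$ be $\fso(2,m+2)$ with $m\ge2$, or $\fsu(2,m+2)$ with $m\ge1$, and let $w=(21)$. Then $\fU_\V$ equals $\binom m2+m+4$, respectively $m^2+2m+9$, and this number is realized.
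\end{prop}

\begin{proof}
Put $\F=\R$ or $\C$ in the two cases. The simple restricted roots are $\ve_1-\ve_2$ and $\ve_2$, and the second is crossed. We have $(\beta,\gamma,\zeta)=(\ve_2,\ve_1,-\ve_1)$, so $\ul\mu=\ve_2$ and $J=\Sigma^0$.

If $\F=\R$, then $\mu=\e_2-3\e_3$, $\LL=S^3_0\R^m$ and $\dim\fn_J=2m+2$. If $\F=\C$, then $\mu=\e_1+\e_2-3\e_3+\e_{m+4}$ and $\dim\fn_J=4m+6$. In this case $\LL$ is the space of cubics on $\C^m$, on which $\fm$ acts by the same set of operators as $\fu(m)$. Lemma~\ref{L:orbits} and the cubic $z_1^3$ give $c_\V=m-1$, respectively $2m-1$. The values of $\fU_\V$ follow.

\emph{The Lie algebra.} Let $E\in\fh_s$ satisfy $\ve_1(E)=1$ and $\ve_2(E)=0$. It grades $\fg$ as $\fu_-\op\fl\op\fu_+$, with $\fu_+\subset\fp$. The $(-1)$-eigenspace is a space $W\cong\F^{m+2}$ with a Lorentzian Hermitian form, which we take linear in the first slot. We have $\fl=\R E\op\fu(W)$, where $\fu(W)$ means $\fso(W)$ if $\F=\R$. The algebra $\fu_-$ is abelian and equal to $W$ if $\F=\R$. If $\F=\C$, it is the Heisenberg algebra $W\op\R$ of the form $\operatorname{Im}\langle\cdot,\cdot\rangle$.

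Choose an orthonormal basis $v_0,\dots,v_{m+1}$ of $W$, with $v_0$ of square $-1$, such that $v_0\pm v_2$ spans $\fg[-\ve_1\pm\ve_2]$ over $\F$. Put $v_+=v_0+v_2$. Then $\fl\cap\fp$ is the stabilizer of $\F v_+$. Let $W'=\langle v_0,v_1\rangle$ and $W''=W'^\perp$. For $z\in\F$, define real-linear operators which vanish on $W''$ and act on coordinates in $W'$ by
\[
B_z(c_0,c_1)=(\bar zc_1,zc_0),\qquad C_z(c_0,c_1)=(0,\bar z\bar c_1),\qquad A_z=B_z+\tfrac2{\sqrt3}\,C_z .
\]
Then $B_z\in\fu(W)$. If $\F=\C$, then $C_z$ is trace-free on $\C v_1\cong\R^2$, so it preserves $\operatorname{Im}\langle\cdot,\cdot\rangle$ infinitesimally. In both cases $A_z$ is a derivation of $\fu_-$.

For $\F=\C$, put $T=i\diag(3,1)\in\fu(W')$ and $s=\bar zz'-\bar z'z$. Direct calculation gives
\[
[B_z,B_{z'}]=s\diag(1,-1),\quad[C_z,C_{z'}]=s\diag(0,1),\quad[B_z,C_{z'}]+[C_z,B_{z'}]=0,
\]
as well as $[T,B_z]=B_{-2iz}$ and $[T,C_z]=C_{-2iz}$. Hence
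\[
[A_z,A_{z'}]=\tfrac23\operatorname{Im}(\bar zz')\,T,\qquad[T,A_z]=A_{-2iz}.
\]
Let $\mathfrak r=\R A_1$ if $\F=\R$. If $\F=\C$, let $\mathfrak r\cong\fsl(2,\R)$ be spanned by $T$ and the $A_z$. Define
\[
\ff=\big(\R E\op\mathfrak r\op\fu(W'')\big)\ltimes\fu_- .
\]
Its dimension is $2+\binom m2+(m+2)$, respectively $4+m^2+(2m+5)$. This is $\fU_\V$.

\emph{The model.} Set $\vartheta A_z=B_z$, and let $\vartheta$ be the inclusion on $E$, $T$, $\fu(W'')$ and $\fu_-$. The vectors $B_zv_+=zv_1$ and $\fu(W'')v_+$ span the tangent space at $\F v_+$ to the sphere of null lines. So $\vartheta(\ff)+\fp=\fg$.

Define $\F$-valued linear forms on $\fg$ by $a(x)=\langle x_\fl v_+,v_1\rangle$ and $b(x)=\langle x_W,v_1\rangle$, where subscripts denote graded parts. The form $a$ vanishes on every restricted weight space except $\fg[-\ve_2]$, and $b$ on every one except $\fg[-\ve_1]$. In particular both vanish on $\fp$. On $\vartheta(\ff)$, the form $a$ returns the parameter $z$. The brackets above give $\kappa=\kappa_1+\kappa_2$, where
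\[
\kappa_1=-\tfrac2{\sqrt3}\,\big(\bar a\wedge\bar b\big)\,v_1,\qquad
\kappa_2=-\tfrac43\,\big(\bar a\wedge a\big)\,\Pi,
\]
and $\Pi$ is the orthogonal projection onto $\F v_1$. Here $v_1\in\fg[-\ve_1]$, and $\kappa_2$ is zero if $\F=\R$ and takes values in $i\R\Pi\subset\fm$ if $\F=\C$. So $\kappa_r$ has restricted weight $r\ve_2$ and homogeneity $r$, and $\vartheta$ is a model.

If $\F=\R$, identify $\fg[\ve_2]\wedge\fg[\ve_1]\ot\fg[-\ve_1]$ with $(\R^m)^{\ot3}$. Then $\kappa_1$ is a nonzero multiple of $v_1^{\ot3}$, which is not orthogonal to $\LL=S^3_0\R^m$. If $\F=\C$, use the standard matrix realization of $\fg$, in which $v_+$ and $v_1$ are the second and third basis vectors. Then $a$ and $b$ are the entries $x_{32}$ and $x_{31}$. So $\kappa_1$ is a nonzero multiple of $\phi_0+\tau\phi_0$, with $\phi_0=E_{23}\wedge E_{13}\ot E_{m+4,3}$. In both cases Lemma~\ref{L:normal} applies.
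\end{proof}

\begin{prop}\label{P:rank2}
Suppose that $\fg'$ has real rank two and $\V$ is not exceptional. Then some integer $\ge\fU_\V$ is realized.
\end{prop}

\begin{proof}
We may assume that $\V$ is not tame. Then $\V$ is pure, so we may take $\fg=\fg'$, and $\Sigma^0=\{\ul\alpha_j,\ul\alpha_k\}$.

\emph{Split $\fg$.} We have $w\lambda\ne\alpha_j,\sigma_j\alpha_k$, since $w^{-1}$ makes these two roots negative. Hence $w\lambda<0$. By \cite[Lemma 4.1.2]{KT}, $\V$ is then of type (E1) or (E2), which was excluded.

\emph{Non-split $\fg$ with $\fg^\C$ simple.} The possibilities, with the white nodes of their Satake diagrams, are:
\[
\begin{array}{c|c|c|c|c|c|c}
\fso(2,q),\,q\ge4&\fsu(2,q),\,q\ge3&\fsp(2,q)&\fsl(3,\HH)&\fso^*(10)&E_{6(-14)}&E_{6(-26)}\\\hline
1;\,2&1,q+1;\,2,q&2;\,4&2;\,4&2;\,4,5&2;\,1,6&1;\,6
\end{array}
\]
Nodes not separated by a semicolon have the same restriction. For $\fso(2,4)$, node $3$ is also white and is paired with node $2$.

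Suppose $j,k$ are not adjacent. Then $\fp$ is minimal. For $\fsl(3,\HH)$, $E_{6(-26)}$ and $\fsp(2,q)$ we have $r_j=r_k=0$ and $Z(\lambda)\ge2$. For $\fsu(2,q)$, $\fso^*(10)$ and $E_{6(-14)}$ we have $r_j+r_k=1$ and $Z(\lambda)=4$. For $\fso(2,q)$ there is no such pair. In all cases \eqref{E:reg} gives $Z(\mu)\le0$, a contradiction.

So $j,k$ are adjacent. Then $\fg$ is $\fso(2,q)$ or $\fsu(2,q)$, and up to conjugation $w$ is $(12)$ or $(21)$. For $w=(12)$ we have $\beta=\ve_1-\ve_2$ and $\gamma=\ve_1$, and $\zeta$ is $-\ve_2$, respectively $-\ve_1-\ve_2$. These are tame. The case $w=(21)$ is Proposition~\ref{P:cubic}.

\emph{Complex $\fg$.} Use the notation of the proof of Lemma~\ref{L:orbits}(c), identifying $\Sigma$ with the root system of either copy. Failure of tameness means one of the following:
\begin{itemize}
\item $j,k$ lie in the first copy and $w\lambda<0$, in which case $\ul\mu=3\alpha_j+\alpha_k$;
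\item $j,k$ lie in the second copy and $\lambda=\sigma_j\alpha_k$, in which case $\ul\mu=\alpha_j$;
\item $j$ lies in the first copy, $k$ in the second, and $\sigma_j\lambda=\alpha_k$, in which case $K=\Sigma^0$.
\end{itemize}
In each case $\Sigma$ has type $A_2$ or $B_2$, and $J=\Sigma^0$. By Lemma~\ref{L:orbits}(c), every component has $c_\V=1$. So our $\V$ has the least value of $\fU_\V$ among all components, and it suffices to find a tame one.

Take the two copies of a single crossed node $i$, choosing the short node of $B_2$ if it is crossed. By \eqref{E:reg}, the homogeneity is $2+r_i-Z(\lambda)$. This is positive: $r_i=1$ and $Z(\lambda)\le2$ for $A_2$; $r_i=2$ and $Z(\lambda)\le3$ for the short node of $B_2$; and otherwise $r_i=0$ and $Z(\lambda)=1$. This component is tame by Proposition~\ref{P:tame}.
\end{proof}

\subsection{Exceptional components}

For an exceptional component we have $w\lambda=-\alpha_j$, where in type (E3) $\alpha_j$ denotes the root of $\fsl(2,\R)$. Thus $\zeta=\beta\in J$. Moreover:
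\begin{equation}\label{E:H}
\text{some $H\in\ker\ul\mu$ takes distinct values on the elements of $\Sigma\cup\{0\}$.}
\end{equation}
To see this, we check that no difference of two distinct elements is proportional to $\ul\mu$. In types (E1) and (E2), $\mu=3\alpha_j+\alpha_k$, so it suffices to consider roots of $\fg'$. Modulo $\mu$, the positive roots are $1,-3,-2$ times $\alpha_j$ for $A_2$, and $1,-3,-2,-5$ times $\alpha_j$ for $B_2$. In type (E3), $\ul\mu=2\beta+\gamma$ with $\beta,\gamma$ simple roots of different ideals. A difference proportional to $\ul\mu$ would force $\gamma/2\in\Sigma$, which is impossible.

\begin{prop}\label{P:exc}
Let $\V$ be exceptional.
\begin{enumerate}
\item[(a)] Suppose that $\kappa_H(u)$ has a nonzero projection to $\V$ for some $u$ over a regular point. Then $\dim\finf(\cG,\omega)\le\fU_\V-1$.
\item[(b)] The number $\fU_\V-1$ is realized, with harmonic curvature in $\V$.
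\end{enumerate}
In particular, $\fS_\V=\fU_\V-1$.
\end{prop}

\begin{proof}
(a) The use of a split element in the isotropy algebra follows \cite[\S4.2]{KT} and \cite{The}. Let $\phi\in\V$ be the projection, and suppose the bound fails. By Theorem~\ref{T:KT}, $\fs(u)=\fa^\phi$ and $\dim\fa^\phi=\fU_\V$. By Proposition~\ref{P:U}(b), we may move $u$ so that $\phi\in\LL$.

Take $H$ as in \eqref{E:H}. Then $H\in\fs_0(u)$, so $\ff(u)$ contains an element of $H+\fp_+$. Since $\ad H$ is invertible on $\fp_+$, this element is conjugate to $H$ under $\exp\fp_+$. Moving $u$ by $\exp\fp_+$ does not change $\kappa_H(u)$ or $\fs(u)$, so we may assume $H\in\ff(u)$.

As $\kappa_u(H,\cdot)=0$, the space $\ff(u)$ is $\ad H$-stable. By \eqref{E:H} it is the sum of its intersections with the spaces $\fg[\delta]$. So it is $Z$-graded, and $\ff(u)=\fa^\phi$ as subspaces of $\fg$. This subspace contains $\fg_-$ and is closed under both $[\cdot,\cdot]$ and $[\cdot,\cdot]-\kappa_u$. Hence $\kappa_u$ takes values in $\fa^\phi$.

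But $\phi$ takes values in $\fg[\beta]$, which is orthogonal to $\fa^\phi$ by \eqref{E:a}. So $\kappa_u\perp\phi$. This is absurd, because $\kappa_u-\kappa_H(u)\in\im\p^*$ implies $(\kappa_u,\phi)=(\phi,\phi)$.

(b) In types (E1) and (E2), locally homogeneous geometries with $\fU_\V-1$ symmetries exist for $\fg'$ by \cite[Prop.~4.3.1 and Thm.~4.3.3]{KT}. We add the other ideals.

In type (E3) we adapt the model of \cite[Prop.~4.3.2]{KT}. Write $\fg=\fsl(2,\R)\op\fg''$, and let $H,X,Y$ now denote the standard basis of the first summand. Choose a maximizing $\phi=X\wedge\xi\ot X\in\LL$, where $\xi\in\fg[\gamma]$. By \eqref{E:a},
\[
\fb:=\fa^\phi\cap\fg''=(\fq_-\cap\fg'')\op\fann_{\fq_0\cap\fg''}(\xi)
\]
has dimension $\fU_\V-2$. As a linear form, $\xi$ vanishes on $\fq$ and on $[\fq_-,\fq_-]$, so it is a character of $\fb$. Let $\ff=\fb\ltimes\R Y$ with $[x,Y]=\xi(x)Y$, and put
\[
\vartheta x=x-\tfrac12\xi(x)H\quad(x\in\fb),\qquad\vartheta Y=Y+X .
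\]
Then $\kappa(\vartheta x,\vartheta x')=0$ and $\kappa(\vartheta x,\vartheta Y)=-2\xi(x)X$. So $\kappa$ is a nonzero multiple of $\phi$, and $\vartheta$ is a normal model of dimension $\fU_\V-1$.
\end{proof}

\subsection{Proof of the main theorem, and local homogeneity}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The formula for $\fU_\V$ is Proposition~\ref{P:U}. For every component $\V$, Propositions~\ref{P:tame}, \ref{P:mixed}, \ref{P:rank2} and \ref{P:exc}(b) give $\fS\ge\fU_\V-\chi_\V$.

Conversely, a non-flat geometry has a non-flat regular point. Let $u$ lie over any such point, and let $\phi$ be a nonzero projection of $\kappa_H(u)$ to a component $\V$. Then $\fs(u)\subset\fa^\phi$. Together with Proposition~\ref{P:exc}(a), this gives $\dim\finf(\cG,\omega)\le\fU_\V-\chi_\V$. The formula for $\fS$ follows.

Now let the geometry be submaximally symmetric, so that $\dim\fs(u)=\fU_\V-\chi_\V$. It suffices to show that $\fs_{-1}(u)=\fg_{-1}$, and we argue as in \cite[Thm.~4.3.3]{KT}. If this fails, then $\V$ is exceptional, $\dim\fa^\phi=\fU_\V$, and $\fs(u)$ has codimension one in $\fa^\phi$. We may assume $\phi\in\LL$. Then $\fs_0(u)=\fa_0^\phi$ contains the element $H$ of \eqref{E:H}. Theorem~\ref{T:KT} gives $\fg_{-1}=[H,\fg_{-1}]\subset\fs_{-1}(u)$, a contradiction.
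\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
Without the listed factors, exceptional components arise only from a factor $(\fso(2,3),\fp_{1,2})$. There the tame component $w=(21)$ has the same value of $\fU_\V$ as the component $w=(12)$ \cite[Example 4.1.7]{KT}. In the three simple cases named, all components are exceptional.
\end{proof}

\begin{example}
For $\mathbb{RP}^1\times\mathbb{RP}^n$ with $n\ge4$ there are four components. Their codimensions $\dim\fg-\fU_\V$ are $2n+1$, $3n-2$, $3n-1$ and $4n-5$. The first is the exceptional one. Hence $\fU=n^2+2$ and $\fS=n^2+1$.
\end{example}

\appendix
\section{Submaximal symmetry dimensions for simple groups}\label{A:table}

For split $\fg$ the values are in \cite[App.~C]{KT}, and for real rank one they are in Proposition~\ref{P:rank1}. For complex $\fg$, Lemma~\ref{L:orbits}(c) gives the purely combinatorial formula $\fS=\dim\fg-2-\min_\V\dim\fn_J$. Table~\ref{T:all} covers all other simple $\fg$, up to isomorphism of $(\fg,\fp)$. Pairs which are not listed have $H^2_+(\fg_-,\fg)=0$.

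In the table $p\le q$, $N=p+q$, and $\ell$ is the complex rank. For $\fso(p,q)$ we assume $q\ge p+2$. The sets $I$ and $J$ list simple restricted roots in the classical cases, and white nodes in the exceptional cases. The module $[a,b,\dots]$ is the real form of $S^a\C^2\ot S^b\C^2\ot\cdots$ for a product of copies of $\fsp(1)$. The module $\Y_m$ is the $\fso(m)$-module of highest weight $(2,1,0,\dots)$, taken up to triality if $m=8$. The symbols $\R$ and $\C$ denote the trivial module and a nontrivial character.

\begin{table}[ht]\scriptsize
\renewcommand\arraystretch{1.25}\setlength\arraycolsep{3pt}
$\begin{array}{|l|l|c|l|c|c|c|}\hline
\fg&I&w&J&\LL&c_\V&\fS\\\hline\hline
\fsl(n+1,\HH),\ n\ge2&\{1\},\{1,s\}&(21)&1,2,n&[1,3]&5&4n^2-4n+9\\
&\{s\},\ 1<s<n&(2s,2s+1)&1,s-1,s,s+1,n&[1,1,2]&5&f(n,s)\\\hline
\fsu(p,q),\ p\ge2&\{1\};\ \{1,p\}\text{ if }p=q&(1,\ell)&1,2&\R&0&(N-2)^2+4\\
\fsu(2,q),\ q\ge3&\{2\},\{1,2\}&(21)&1,2&S^3\C^{N-4}&2N-9&(N-3)^2+8\\
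\fsu(p,q),\ p\ge3&\{2\},\{1,2\}&(21)&1,2,3&\C&1&(N-3)^2+9\\
\fsu(r,r),\ r\ge3&\{r\}&(r,r+1)&1,r-2,r-1,r&\C&1&3r^2-6r+9\\
\fsu(r,r+1),\ r\ge3&\{r\}&(r,r+1)&1,r-1,r&\C&1&3r^2-2r+4\\\hline
\fso(2,q),\ q\ge4&\{1\}&(12)&1,2&S^2_0\R^{N-4}&N-5&\binom{N-3}2+4\\
\fso(2,q),\ q\ge5&\{2\},\{1,2\}&(21)&1,2&S^3_0\R^{N-4}&N-5&\binom{N-3}2+4\\
\fso(p,q),\ p\ge3&\{1\},\{1,2\}&(12)&1,3&\R&0&\binom{N-3}2+6\\
&\{2\}&(21)&1,2,3&\R&0&\binom{N-3}2+5\\
\fso(3,q)&\{3\},\{2,3\}&(32)&1,3&S^3_0\R^{N-6}&N-7&\binom{N-4}2+9\\
\fso(p,q),\ p\ge4&\{3\},\{2,3\}&(32)&1,3,4&\R&0&\binom{N-4}2+10\\
\fso^*(2\ell),\ \ell\ge5&\{1\}&(21)&1,2&[1,3]&5&\binom{2\ell-4}2+6\\
\fso^*(4r),\ r\ge3&\{r\}&(\ell,\ell-2)&1,r-2,r-1,r&\R^4&3&6r^2-13r+20\\\hline
\fsp(p,q),\ p\ge2&\{1\};\ \{1,p\}\text{ if }p=q&(21)&1,2&S^2_0\R^3&2&2N^2-7N+15\\
\fsp(r,r),\ r\ge2&\{r\}&(\ell,\ell-1)&1,r-1,r&S^2_0\R^4&3&6r^2-7r+8\\
\fsp(r,r+1),\ r\ge2&\{r\}&(\ell-1,\ell)&1,r-1,r&[1,2,3]&6&6r^2-3r+8\\\hline
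E_{6(2)}&\{2\}&(24)&2,3,4,5&\R&0&43\\
E_{6(-14)}&\{2\}&(24)&1,2,6&\Y_6&9&38\\
E_{6(-26)}&\{6\}&(65)&1,6&\Y_8&13&40\\
E_{7(-5)}&\{1\}&(13)&1,3,4&\R&0&76\\
E_{7(-25)}&\{1\}&(13)&1,6&\Y_8&13&69\\
&\{7\}&(76)&1,6,7&\R^8&7&74\\
E_{8(-24)}&\{8\}&(87)&6,7,8&\R&0&147\\\hline
\end{array}$
\caption{Non-split real forms of real rank at least two. Here $f(n,s)=2\big((n+1)^2+(s-2)^2+(n-s-1)^2\big)+1$.}\label{T:all}
\end{table}

\emph{The weights.} The pairs $(I,w)$ are those in the tables of \cite[App.~C]{KT} whose crossed nodes are compatible with the Satake diagram. By \eqref{E:phi0}, the weights $\mu$ are as follows.
\begin{itemize}
\item Type $A$. For $(21)$: $\e_1+\e_2-3\e_3+\e_{\ell+1}$. For $(1,\ell)$: $\e_1-2\e_2+2\e_\ell-\e_{\ell+1}$. For $(k,k+1)$: $-\e_1+2\e_k-\e_{k+1}-\e_{k+2}+\e_{\ell+1}$.
\item Types $B$ and $D$. For $(12)$: $2\e_1-2\e_2-2\e_3$. For $(21)$: $\e_2-3\e_3$. For $(32)$: $-\e_1+\e_2+\e_3-3\e_4$. For $(\ell,\ell-2)$: $-\e_1-\e_2+\e_{\ell-2}+\e_{\ell-1}+2\e_\ell$.
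\item Type $C$. For $(21)$: $\e_1+\e_2-4\e_3$. For $(\ell,\ell-1)$: $-2\e_1+\e_{\ell-1}+3\e_\ell$. For $(\ell-1,\ell)$: $-2\e_1+3\e_{\ell-1}-\e_\ell$.
\item Type $E$, in fundamental weights. For $(24)$: $4\lambda_2-\lambda_3-\lambda_4-\lambda_5$. For $(65)$: $3\lambda_6-\lambda_2-\lambda_4$. For $(13)$: $4\lambda_1-\lambda_3-\lambda_4$. For $(76)$: $3\lambda_7-\lambda_1-\lambda_5$. For $(87)$: $4\lambda_8-\lambda_6-\lambda_7$.
\end{itemize}
Restriction to $\fh_s$ gives $J$, and restriction to a maximal torus of $\fm$ gives $\LL$.

\emph{The numbers $c_\V$.} Lemma~\ref{L:orbits} covers every nontrivial $\LL$ except those of the form $[a,b,\dots]$ and $\Y_m$.

In $[1,3]$, $[1,1,2]$ and $[1,2,3]$, the annihilator of a nonzero vector contains no simple ideal. So its semisimple part is zero or a diagonal $\fsp(1)$. A diagonal in two factors has fixed vectors only if the two exponents agree. The largest annihilators are therefore a line (as $[1,3]$ has no zero weight), $\fsp(1)\op\fu(1)$, and the triple diagonal $\fsp(1)$, respectively. This gives $c_\V=5,5,6$.

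By the branching rules, $\Y_m$ has vectors fixed by $\fso(m-2)$, but none fixed by $\fso(m-1)$, nor by $\fsu(3)$ when $m=6$. For $m=6,8$, Dynkin's classification \cite{Dyn} shows that the only other proper subalgebras of larger dimension than $\fso(m-2)$ are $\fso(m-2)\op\fso(2)$, $\fu(m/2)$, and $\mathfrak{spin}(7)$ when $m=8$. The corresponding connected subgroups of $\mathrm{SO}(m)$ contain $-1$, which acts on $\Y_m$ as $-1$. Hence $c_\V=2m-3$.

\emph{The other components.} In the rows with $\LL=\R$, any further component is bounded by its complex value in \cite[App.~C]{KT}, which does not exceed the listed number. The one exception is $\fsu(2,2)\cong\fso(2,4)$ with $I=\{1,2\}$. There the further components are $(12)$ and $(21)$ of $\fso(2,4)$, and both give $7<8$.

In the other rows, the further components are, up to conjugation and diagram symmetry:
\begin{itemize}
\item $(2s,2s\pm1)$ for $\fsl(n+1,\HH)$, and $(23)$ for $\fso^*(2\ell)$ and $\fsu(2,3)$. These have the same $\dim\fn_J$ and $c_\V$ as the listed component.
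\item $(12)$, $(23)$ and, if $q=6$, $(24)$ for $\fso(2,q)$. These have $J=\Sigma^0$, and $c_\V\ge N-5$ by Lemma~\ref{L:orbits}(a).
\end{itemize}
So the listed component attains $\fU$ in every row, and $\fS=\fU$ by Theorem~\ref{T:main}.

\end{document}
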